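\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}

\title[Initial-to-final for the heat operator: a short proof]
{A short proof of uniqueness in the initial-to-final\\
inverse problem for the heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider the problem of recovering the coefficient $V(t,x)$ in the equation
$\partial_t u - \Delta u = Vu$, posed in $\R^n$ with $n \geq 2$, from the map that sends initial
heat densities to final ones. Alberola, Aroua and Caro proved uniqueness for bounded coefficients
with super-exponential decay. We give a short and elementary proof of their theorem, in which
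integrability replaces the decay assumption and which also yields a reconstruction formula.
The proof applies the map to explicit truncated exponentials. Its tools are Duhamel's formula,
the positivity of the heat kernel, dominated convergence and the injectivity of the Fourier
transform.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Suppose that a conducting medium fills $\R^n$ and produces heat in proportion to the amount
already present, with a factor $V(t,x)$ that varies in time and space. Fix $T>0$ and write
$\Sigma = (0,T) \times \R^n$. The heat density then evolves from its initial value $f$ according to
\begin{equation}\label{pb:IVP}
\left\{
\begin{aligned}
& \partial_t u - \Delta u = V u & & \textnormal{in} \enspace \Sigma, \\
& u(0, \cdot) = f & & \textnormal{in} \enspace \R^n.
\end{aligned}
\right.
\end{equation}
We allow complex values and always assume that $V \in L^1((0,T); L^\infty(\R^n))$. In that case
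each $f \in L^2(\R^n)$ gives rise to exactly one solution $u \in C([0,T]; L^2(\R^n))$, and the
\emph{initial-to-final map} is the operator on $L^2(\R^n)$ defined by
\[ \mathcal{U}_T f = u(T,\cdot). \]

The inverse problem asks whether $V$ can be recovered from $\mathcal{U}_T$. It originates in work
of Caro and Ruiz \cite{CR} on the Schr\"odinger equation, where uniqueness was obtained under
\emph{super-exponential decay}: $e^{\rho|x|} V \in L^\infty(\Sigma)$ for every $\rho > 0$.
Later results for that equation cover unbounded potentials \cite{CR2}, time-independent
potentials with much slower decay \cite{CCPZ, CCPZ2}, and stability \cite{CZ}. The parabolic
problem was introduced by Alberola, Aroua and Caro, who showed in \cite[Theorem 1]{AAC} that
$\mathcal{U}_T$ determines a super-exponentially decaying coefficient when $n \geq 2$.

The purpose of this note is to give a simpler proof of that theorem. The argument uses the decay
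only through integrability, so we state the result in the following form.

\begin{main-theorem}\label{th:uniqueness}\sl
Let $n \geq 2$, and let $\mathcal{U}_T^1$ and $\mathcal{U}_T^2$ be the initial-to-final maps of two
coefficients $V_1, V_2 \in L^1((0,T); L^\infty(\R^n)) \cap L^1(\Sigma)$. If
$\mathcal{U}_T^1 = \mathcal{U}_T^2$, then $V_1 = V_2$ almost everywhere in $\Sigma$.
\end{main-theorem}

A coefficient with super-exponential decay is bounded by a multiple of $e^{-|x|}$, hence it belongs
to $L^1(\Sigma)$. Thus Theorem \ref{th:uniqueness} contains \cite[Theorem 1]{AAC}. Some condition
at infinity is necessary, because every $V = V(t)$ with $\int_0^T V = 0$ has the same
initial-to-final map as $V = 0$.

A simplified model explains the idea. Pretend that $e^{\nu \cdot x}$, with $\nu \in \R^n$, is an
admissible initial density, and write the solution as $u = e^{|\nu|^2 t + \nu \cdot x} w$. Then
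\[ (\partial_t - \Delta - 2\nu \cdot \nabla) w = V w, \qquad w(0,\cdot) = 1. \]
Pretend also that $Vw$ can be replaced by $V$ on the right-hand side. The Fourier transform of
$w(T,\cdot) - 1$ at a frequency $\kappa \neq 0$ would then be
\[ \int_\Sigma e^{-(T-t)(|\kappa|^2 - i\tau)} e^{-i\kappa \cdot x} V(t,x) \, \dd(t,x),
\qquad \tau = 2\nu \cdot \kappa, \]
and these numbers determine $V$. They depend on $\nu$ only through $\tau$, so in dimension
$n \geq 2$ we may send $\nu$ to infinity without changing them.

In this limit both simplifications can be removed. First, the drift $2\nu$ only moves heat over
distances of order $|\nu|$, so it does no harm to cut the exponential off at distance $|\nu|^2$.
We therefore use the initial densities
\begin{equation}\label{id:data}
f_\nu(x) = e^{\nu \cdot x} \chi_\nu(x),
\end{equation}
where $\chi_\nu$ is the characteristic function of the ball $\{ x \in \R^n : |x| \leq |\nu|^2 \}$.
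They belong to $L^2(\R^n)$, so $\mathcal{U}_T f_\nu$ is part of the data. Second, a fast drift
leaves $V$ almost no time to act. We will see that $w$ stays bounded, because the heat kernel is
positive, and tends to $1$ pointwise. This is enough to pass to the limit.

The proof in \cite{AAC}, which is the only earlier one we know of, starts from an orthogonality
relation between forward and backward solutions. It constructs exponentially growing solutions by
means of a weighted $L^2$-estimate, extends the relation to these solutions, and concludes by
analytic continuation. The extension relies on duality, parabolic regularity and propagation of
decay, and it is the step that requires super-exponential decay. None of these steps is needed
here, since we only handle solutions of \eqref{pb:IVP}, for one coefficient at a time. We do borrow
from \cite{AAC}, which in turn adapts \cite{CR}, the conjugation by $e^{|\nu|^2 t + \nu \cdot x}$
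with $\nu$ large and transversal to the frequency, the translated heat kernel that it produces, and
the splitting into a leading and a correction term. No result from those papers is used.

The underlying ideas have a longer history. Reading the Fourier transform of a potential from
exponential solutions with a large parameter is classical; see Nachman and Ablowitz \cite{NA} in
inverse scattering and Sylvester and Uhlmann \cite{SU} for the Calder\'on problem. For parabolic
equations with boundary measurements, solutions of this kind were used by Choulli and Kian
\cite{ChK} and by Feizmohammadi \cite{F}, among others; further references are given in
\cite{AAC}. The principle that a fast particle feels a potential only to first order is the basis
of the method of Enss and Weder \cite{EW}. In a similar spirit, Albeverio and Marinelli \cite{AM}
obtained the X-ray transform of a time-independent potential from short-time transition densities.
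For the Schr\"odinger equation, Ca\~nizares and Zacharopoulos \cite{CZ} approximated exponentially
growing solutions by $L^2$-solutions through a Runge-type argument; the explicit truncation
\eqref{id:data} plays a comparable role here. Finally, the pointwise bound that we use is a
familiar consequence of the Feynman--Kac formula, see \cite{S} for time-independent potentials.
We include a direct proof.

\subsection*{Contents}
Section \ref{sec:formula} relates $\mathcal{U}_T f_\nu$ to an integral of $V$ against the
conjugated solution, and Section \ref{sec:solutions} computes the limit of that solution.
Theorem \ref{th:uniqueness} and the reconstruction formula follow in Section \ref{sec:proof}.
The pointwise bound is proved in Section \ref{sec:bound}.

\section{An integral formula for the final density}\label{sec:formula}
Throughout this section and the next,
$V \in L^1((0,T); L^\infty(\R^n)) \cap L^1(\Sigma)$. We abbreviate $u(t) = u(t,\cdot)$ and set
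\[ m(t) = \| V(t) \|_{L^\infty(\R^n)}, \qquad M = \int_0^T m(t) \, \dd t. \]
Let $H_t(x) = (4\pi t)^{-n/2} e^{-|x|^2/(4t)}$, so that $e^{t\Delta} f = H_t * f$. For
$u \in C([0,T]; L^2(\R^n))$ we have $Vu \in L^1((0,T); L^2(\R^n))$, and \eqref{pb:IVP} is
equivalent to Duhamel's formula
\begin{equation}\label{id:Duhamel}
u(t) = e^{t\Delta} f + \int_0^t e^{(t-s)\Delta} [V(s) u(s)] \, \dd s
\qquad \forall t \in [0,T].
\end{equation}
By iterating this formula we will check in Lemma \ref{lem:bound} that
\begin{equation}\label{in:bound}
|u(t)| \leq e^M e^{t\Delta} |f| \quad \textnormal{a.e. in } \R^n,
\qquad \forall t \in [0,T].
\end{equation}

Given $\nu \in \R^n$, let $u_\nu$ be the solution of \eqref{pb:IVP} with the initial density
$f_\nu$ from \eqref{id:data}, and define
\[ w_\nu(t,x) = e^{-|\nu|^2 t - \nu \cdot x} u_\nu(t,x). \]
Completing the square gives
\[ H_t^\nu(x) := e^{-|\nu|^2 t - \nu \cdot x} H_t(x) = H_t(x + 2t\nu). \]
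In particular, $H_t^\nu$ is positive and has integral $1$. Multiply \eqref{in:bound} and
\eqref{id:Duhamel} by $e^{-|\nu|^2 t - \nu \cdot x}$, and split this factor inside the convolutions
as $e^{-|\nu|^2 (t-s) - \nu \cdot (x-y)} e^{-|\nu|^2 s - \nu \cdot y}$, with $s=0$ in the terms
containing $f_\nu$. For each $t \in (0,T]$ we obtain, almost everywhere in $\R^n$,
\begin{equation}\label{in:w}
|w_\nu(t)| \leq e^M H_t^\nu * \chi_\nu \leq e^M
\end{equation}
and $w_\nu(t) = w_\nu^\sharp(t) + w_\nu^\flat(t)$, where
\begin{equation}\label{id:splitting}
w_\nu^\sharp(t) = H_t^\nu * \chi_\nu, \qquad
w_\nu^\flat(t) = \int_0^t H_{t-s}^\nu * [V(s) w_\nu(s)] \, \dd s.
\end{equation}
By \eqref{in:w} and the integrability of $m$, the integrals in \eqref{id:splitting} converge
absolutely at every point of $(0,T] \times \R^n$.

\begin{proposition}\label{prop:formula}\sl
Let $\nu, \kappa \in \R^n$ and write $z = |\kappa|^2 - 2i \nu \cdot \kappa$. The integral
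\[ \Lambda(\nu,\kappa) = e^{(z - |\nu|^2) T} \int_{\R^n} e^{-(\nu + i\kappa) \cdot x} \,
[\mathcal{U}_T f_\nu - e^{T\Delta} f_\nu](x) \, \dd x \]
converges absolutely, and
\[ \Lambda(\nu,\kappa) = \int_\Sigma e^{zt - i\kappa \cdot x} \, V(t,x) w_\nu(t,x) \, \dd(t,x). \]
\end{proposition}

\begin{proof}
At the final time we have
\[ e^{-|\nu|^2 T - \nu \cdot x} [\mathcal{U}_T f_\nu - e^{T\Delta} f_\nu]
= w_\nu(T) - w_\nu^\sharp(T) = \int_0^T H_{T-t}^\nu * [V(t) w_\nu(t)] \, \dd t. \]
The kernels have integral $1$, and $V w_\nu \in L^1(\Sigma)$ by \eqref{in:w}. Hence the right-hand
side belongs to $L^1(\R^n)$, and its Fourier transform can be computed by Fubini's theorem. Since
\[ \int_{\R^n} e^{-i\kappa \cdot x} H_r(x + 2r\nu) \, \dd x
= e^{2ir \nu \cdot \kappa} e^{-r|\kappa|^2} = e^{-zr} \qquad \forall r > 0, \]
its value at $\kappa$ is $\int_\Sigma e^{-z(T-t)} e^{-i\kappa \cdot x} V w_\nu$.
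It remains to multiply by $e^{zT}$.
\end{proof}

\section{Truncated exponential solutions}\label{sec:solutions}
We now let $|\nu|$ tend to infinity in each of the two terms in \eqref{id:splitting}.

\subsection{The leading term}
The radius of the ball grows faster than the displacement due to the drift, so the truncation
disappears in the limit.

\begin{lemma}\label{lem:sharp}\sl
For every $(t,x) \in \Sigma$, we have $w_\nu^\sharp(t,x) \to 1$ as $|\nu| \to \infty$.
\end{lemma}

\begin{proof}
After a change of variables,
\[ w_\nu^\sharp(t,x) = \int_{\R^n} H_t(y) \, \chi_\nu(x - y + 2t\nu) \, \dd y. \]
For fixed $y$, the inequality $|x - y + 2t\nu| \leq |\nu|^2$ holds once $|\nu|$ is large. By
dominated convergence, the integral tends to $\int_{\R^n} H_t = 1$.
\end{proof}

\subsection{The correction term}
The same displacement carries the kernel away from the region where $V$ is concentrated.

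\begin{lemma}\label{lem:flat}\sl
For every $(t,x) \in \Sigma$, we have $w_\nu^\flat(t,x) \to 0$ as $|\nu| \to \infty$.
\end{lemma}

\begin{proof}
By \eqref{in:w}, we have $|w_\nu^\flat(t,x)| \leq e^M \int_0^t g_\nu(s) \, \dd s$ with
\[ g_\nu(s) = \int_{\R^n} H_{t-s}\big(x - y + 2(t-s)\nu\big) \, |V(s,y)| \, \dd y. \]
Almost every $s \in (0,t)$ satisfies $V(s) \in L^1(\R^n)$. For such an $s$, the integrand tends to
$0$ pointwise in $y$ and is at most $(4\pi(t-s))^{-n/2} |V(s,y)|$, so $g_\nu(s) \to 0$ by dominated
convergence. Moreover, $g_\nu(s) \leq m(s)$ because the kernel has integral $1$. As
$m \in L^1(0,T)$, dominated convergence in $s$ gives $\int_0^t g_\nu(s) \, \dd s \to 0$.
\end{proof}

\section{Proof of Theorem \ref{th:uniqueness}}\label{sec:proof}
Let $V$ be either of the two coefficients, and fix $\tau \in \R$ and
$\kappa \in \R^n \setminus \{0\}$. Since $n \geq 2$, there is a unit vector $\omega$ orthogonal to
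$\kappa$. The vectors
\[ \nu_k = \frac{\tau}{2|\kappa|^2} \kappa + k \omega, \qquad k \in \N, \]
satisfy $2\nu_k \cdot \kappa = \tau$ and $|\nu_k| \to \infty$. By Lemmas \ref{lem:sharp} and
\ref{lem:flat}, $w_{\nu_k} \to 1$ almost everywhere in $\Sigma$, and by \eqref{in:w},
$|V w_{\nu_k}| \leq e^M |V| \in L^1(\Sigma)$. In Proposition \ref{prop:formula} the number
$z = |\kappa|^2 - i\tau$ does not depend on $k$, so dominated convergence yields the
reconstruction formula
\begin{equation}\label{id:reconstruction}
\int_\Sigma e^{|\kappa|^2 t} e^{-i(\tau t + \kappa \cdot x)} V(t,x) \, \dd(t,x)
= \lim_{k \to \infty} \Lambda(\nu_k, \kappa).
\end{equation}
By the definition of $\Lambda$, the right-hand side depends on $V$ only through $\mathcal{U}_T$.

Assume now that $\mathcal{U}_T^1 = \mathcal{U}_T^2$. Let $F \in L^1(\R \times \R^n)$ be the
extension of $V_1 - V_2$ by zero, and set
$G_\kappa(t) = \int_{\R^n} e^{-i\kappa \cdot x} F(t,x) \, \dd x$. This function is integrable and
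vanishes outside $(0,T)$. For $\kappa \neq 0$, formula \eqref{id:reconstruction} says that the
Fourier transform of the integrable function $t \mapsto e^{|\kappa|^2 t} G_\kappa(t)$ is
identically zero. Hence $G_\kappa = 0$ almost everywhere, and
\[ \widehat{F}(\tau,\kappa) = \int_\R e^{-i\tau t} G_\kappa(t) \, \dd t = 0
\qquad \forall \tau \in \R, \enspace \forall \kappa \neq 0. \]
Being continuous, $\widehat{F}$ vanishes everywhere. Therefore $V_1 = V_2$ almost everywhere in
$\Sigma$. \qed

\section{Pointwise domination by the free evolution}\label{sec:bound}
It only remains to justify \eqref{in:bound}.

\begin{lemma}\label{lem:bound}\sl
Let $V \in L^1((0,T); L^\infty(\R^n))$ and $f \in L^2(\R^n)$. For every $t \in [0,T]$, the solution
of \eqref{pb:IVP} satisfies $|u(t)| \leq e^M e^{t\Delta} |f|$ almost everywhere in $\R^n$.
\end{lemma}

\begin{proof}
Define $v_k \in C([0,T]; L^2(\R^n))$ recursively by
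\[ v_0(t) = e^{t\Delta} f, \qquad
v_{k+1}(t) = \int_0^t e^{(t-s)\Delta} [V(s) v_k(s)] \, \dd s, \]
and let $\mu(t) = \int_0^t m(s) \, \dd s \leq M$. We claim that
\begin{equation}\label{in:iterates}
|v_k(t)| \leq \frac{\mu(t)^k}{k!} \, e^{t\Delta} |f|.
\end{equation}
For $k = 0$ this follows from the positivity of the heat kernel. If it holds for some $k$, then
positivity and the identity $e^{(t-s)\Delta} e^{s\Delta} = e^{t\Delta}$ give
\[ |v_{k+1}(t)| \leq \int_0^t m(s) \frac{\mu(s)^k}{k!} \, e^{(t-s)\Delta} e^{s\Delta} |f| \, \dd s
= \frac{\mu(t)^{k+1}}{(k+1)!} \, e^{t\Delta} |f|, \]
which proves the claim. In particular,
$\| v_k(t) \|_{L^2(\R^n)} \leq M^k \| f \|_{L^2(\R^n)} / k!$, so the series $\sum_{k \geq 0} v_k$
converges in $C([0,T]; L^2(\R^n))$. Its sum satisfies \eqref{id:Duhamel}, and by uniqueness it
equals $u$. Summing \eqref{in:iterates} over $k$ finishes the proof.
\end{proof}

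\end{document}
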